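\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}

\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\alc}{\mathcal{A}}
\newcommand{\cham}{\mathcal{C}}
\newcommand{\pair}[2]{\langle #1,#2^\vee\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Restricted representation growth]{Growth of restricted representations of simple algebraic groups in the defining characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the growth of the number of restricted irreducible representations of a simple algebraic group in characteristic $p$. The number of degree at most $n$ never exceeds $n$. Up to a factor depending only on the root system it equals $\min(n^{2/h},p^r)$, where $h$ is the Coxeter number and $r$ is the rank, and we also give an asymptotic formula. For odd $p$, the previous bounds were $n^{3.8}$ in type $A$ and $n^{2.5}$ in the other types. The main step is a lower bound for the degrees which resembles Weyl's formula. The proofs use sumsets of weights, positive harmonic functions on alcoves and gaps between degrees.
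\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a simple, simply connected algebraic group over an algebraically closed field of characteristic $p>0$. Suppose its root system $\Phi$ has rank $r$ and $N$ positive roots, so that the Coxeter number is $h=2N/r$. By Steinberg's theorems, the irreducible representations of $G$, and those of the related finite groups in characteristic $p$, are built from the $p^r$ restricted ones. The degrees of these are not known in general. Let $R_n(\Phi,p)$ count the restricted irreducible representations of degree at most $n$, and let $R_n(\Phi,0)$ count all irreducible representations of degree at most $n$ of the corresponding complex group.

R.~Guralnick, M.~Larsen and P.~H.~Tiep prove in \cite[Theorem~1.1]{GLT} that $R_n(\Phi,2)\le n$, and that for odd $p$
\[
R_n(\Phi,p)\le n^{3.8}\ \text{ in type $A$},\qquad R_n(\Phi,p)\le n^{2.5}\ \text{ otherwise}.
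\]
To our knowledge, these are the best published bounds. They are a basic tool for counting maximal subgroups of finite classical groups, both in \cite{GLT} and in the work of J.~H\"as\"a \cite{Hasa}. The authors of \cite{GLT} point out that their exponents are not optimal. In characteristic zero much more is known: Guralnick, Larsen and Manack \cite{GLM} show that $R_n(\Phi,0)\le n$, and Larsen and Lubotzky \cite{LL} show that the exact exponent of growth is $2/h$. Both proofs depend on Weyl's degree formula, and the true rate of growth in characteristic $p$ has remained open.

We solve this problem as follows.

\begin{thm}\label{thm:main}
Fix an irreducible root system $\Phi$. The constants below depend only on $\Phi$.
\begin{itemize}
\item[(a)] There is a constant $C$ such that for all $n\ge1$ and all primes $p$,
\[
2^{-r}\min(n^{2/h},p^r)\le R_n(\Phi,p)\le C\min(n^{2/h},p^r).
\]
\item[(b)] With $\delta=2/(h(2N-1))$, we have
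\[
R_n(\Phi,p)=R_n(\Phi,0)+O\bigl(n^{2/h}(n/p^N)^{\delta}\bigr).
\]
\item[(c)] There is a continuous function $V\colon(0,\infty)\to(0,1]$ such that
\[
R_n(\Phi,p)=(1+o(1))\,p^r\,V(n/p^N)\qquad\text{as }\min(n,p)\to\infty.
\]
\end{itemize}
\end{thm}

The function $V$ is defined in \eqref{eq:V} as the volume of a region given by polynomial inequalities. The exponents are listed in Table~\ref{table:exponents}.

\begin{table}[hbt]
\[
\begin{array}{rcccccccc}
\toprule
\Phi: & A_r & B_r,\,C_r & D_r & G_2 & F_4 & E_6 & E_7 & E_8\\
\midrule
2/h: & 2/(r+1) & 1/r & 1/(r-1) & 1/3 & 1/6 & 1/6 & 1/9 & 1/15\\
\bottomrule
\end{array}
\]
\caption{Exponents of restricted representation growth}\label{table:exponents}
\end{table}

We do not make the constant $C$ explicit. The next bound involves no constant, and it is attained by $\mathrm{SL}_2$ for every $n\le p$.

\begin{thm}\label{thm:linear}
For all $\Phi$, $p$ and $n$, we have $R_n(\Phi,p)\le n$.
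\end{thm}

Theorem~\ref{thm:main} rests on a substitute for Weyl's formula. Write $L(\lambda)$ for the irreducible module of highest weight $\lambda$, $\rho$ for half the sum of the positive roots, and $\alpha_0$ for the highest short root. For each positive root $\alpha$, put
\begin{equation}\label{eq:y}
y_\alpha(\lambda)=1+\dist\bigl(\pair{\lambda+\rho}{\alpha},\,p\Z\bigr).
\end{equation}

\begin{thm}\label{thm:degree}
There is a constant $c>0$, depending only on $\Phi$, such that for all $p$ and all restricted $\lambda$,
\[
\dim L(\lambda)\ge c\prod_{\alpha>0}y_\alpha(\lambda).
\]
If $\pair{\lambda+\rho}{\alpha_0}>p$, the inequality remains true with the largest factor $y_\alpha(\lambda)$ replaced by $p$.
\end{thm}

The next theorem concerns groups of unbounded rank. Define
\[
\zeta_{\Phi,p}(s)=\sum_{\lambda\text{ restricted}}(\dim L(\lambda))^{-s}.
\]
By Theorem~\ref{thm:main}(a), this is bounded independently of $p$ if and only if $s>2/h$.

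\begin{thm}\label{thm:classical}
Fix $s>0$, and let $\Phi$ be of classical type. As $r\to\infty$, we have uniformly in $p$
\[
\zeta_{\Phi,p}(s)=1+\kappa\,d^{-s}+O(r^{-3s/2}),
\]
where $d$ is the dimension of the natural irreducible module, and $\kappa$ equals $2$ in type $A$ and $1$ in the other types.
\end{thm}

\begin{remark}
Let $G(q)$ be a finite classical group of simply connected type, with $q=p^f$. By Steinberg's theorems, the sum of $\varphi(1)^{-s}$ over its irreducible $p$-Brauer characters is $\zeta_{\Phi,p}(s)^f$. So as $r\to\infty$, this sum tends to $1$ if and only if $f/r^s\to0$. For complex characters, Liebeck and Shalev \cite{LS} show that the corresponding sum always tends to $1$.
\end{remark}

H\"as\"a \cite{Hasa} bounds the number of cross-characteristic representations of a given degree, added over all groups of Lie type. In the defining characteristic, we can add over all root systems and find the main term.

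\begin{cor}\label{cor:total}
\begin{itemize}
\item[(a)] For every $\varepsilon>0$ there is a constant $C_\varepsilon$ such that $R_n(\Phi,p)\le C_\varepsilon n^{\max(2/h,\varepsilon)}$ for all $\Phi$, $p$ and $n$.
\item[(b)] Summing over the isomorphism types of irreducible root systems, we have
\[
\sum_\Phi\bigl(R_n(\Phi,p)-1\bigr)=\tfrac72n+\min(n,p)+O(n^{2/3}),
\]
with an absolute implied constant.
\end{itemize}
\end{cor}

In our proofs, a lower bound for the degrees is inverted to restrict the parameters that can occur in degree $n$, and small and large ranks are treated separately. For large rank (Section~\ref{section:classical}), the degrees are cut at a gap, as is done for cross characteristic in \cite{Hasa}: those below it are counted directly, and those above it are controlled by a crude bound for the whole set of representations. In \cite{Hasa}, the degree bounds come from the literature and the crude bound is the class number. Here we have to prove the degree bounds, and the class number must be replaced by a quantity independent of $p$ (Lemma~\ref{lemma:crude}). Other borrowed ideas are credited where they appear.

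Section~\ref{section:prelim} collects the results that we quote. Theorems~\ref{thm:linear} and~\ref{thm:degree} are proved in Section~\ref{section:degrees}, and Section~\ref{section:fixed} turns the latter into a count for groups of fixed rank. Section~\ref{section:classical} contains the proofs of Theorem~\ref{thm:classical} and Corollary~\ref{cor:total}. Theorem~\ref{thm:main} is proved in Section~\ref{section:main}.

\section{Preliminaries}\label{section:prelim}

Let $X$ be the weight lattice, $E$ the Euclidean space it spans, and $W$ the Weyl group. Volume in $E$ is normalised so that $X$ has covolume $1$. The simple roots $\alpha_i$ and fundamental weights $\omega_i$ are numbered as in Bourbaki. A weight $\lambda=\sum a_i\omega_i$ is \emph{restricted} if $0\le a_i<p$ for all $i$. Except in Section~\ref{section:classical}, all constants depend only on $\Phi$.

For $x\in X$, let $\chi(x)$ be the character given by Weyl's formula for the weight $x-\rho$. Its degree is
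\[
D(x)=\prod_{\alpha>0}\frac{\pair{x}{\alpha}}{\pair{\rho}{\alpha}}.
\]
Since $L(\lambda)$ is a quotient of the Weyl module, we have
\begin{equation}\label{eq:upper}
\dim L(\lambda)\le D(\lambda+\rho)\le m^N\qquad\text{if }a_i<m\text{ for all }i.
\end{equation}
The first inequality is an equality when $\pair{\lambda+\rho}{\alpha_0}\le p$ (\cite[II.5.6]{Jantzen}).

\begin{thm}[Premet \cite{Premet}]\label{thm:premet}
Assume that $p$ is odd, and that $p\ne3$ if $\Phi=G_2$. If $\lambda$ is restricted, the weights of $L(\lambda)$ are the $W$-conjugates of the dominant weights $\mu\le\lambda$.
\end{thm}

The hyperplanes $\pair{z}{\alpha}=m$, with $\alpha\in\Phi$ and $m\in\Z$, divide $E$ into open simplices called \emph{alcoves}. The reflections in these hyperplanes generate the affine Weyl group $W_a$. For $w\in W_a$, we write $w_px=p\,w(x/p)$. An alcove $\alc$ is given by inequalities $n_\alpha<\pair{z}{\alpha}<n_\alpha+1$ for $\alpha>0$, and its \emph{upper closure} $\widehat\alc$ is given by $n_\alpha<\pair{z}{\alpha}\le n_\alpha+1$. The lowest alcove $\alc_0$ has all $n_\alpha=0$. A weight $\lambda$ is restricted precisely when $(\lambda+\rho)/p$ lies in the box
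\[
\Pi=\{z\in E:0<\pair{z}{\alpha_i}\le1\text{ for all }i\}.
\]
This box is the disjoint union of the upper closures of the finitely many alcoves that it contains.

\begin{thm}\label{thm:translation}
There is a number $p_0=p_0(\Phi)\ge h$ such that the following hold for every alcove $\alc\subset\Pi$ and every prime $p\ge p_0$.
\begin{itemize}
\item[(a)] There are integers $b_w$ $(w\in W_a)$, almost all zero and independent of $p$, such that for $x\in X\cap p\overline\alc$,
\[
\sum_w b_w\,\chi(w_px)=
\begin{cases}\ch L(x-\rho)&\text{if }x\in p\widehat\alc,\\ 0&\text{otherwise.}\end{cases}
\]
\item[(b)] Let $x\in X\cap p\widehat\alc$ and $x'\in X\cap p\alc$, and let $\nu$ be the dominant $W$-conjugate of $x-x'$. Then $L(x-\rho)$ is a direct summand of $L(x'-\rho)\otimes L(\nu)$.
\end{itemize}
\end{thm}

For a fixed $p\ge h$, this is Jantzen's translation principle \cite[II.7.6, II.7.15--7.17]{Jantzen}. The independence of $p$ for large $p$ is due to Andersen, Jantzen and Soergel \cite{AJS}; see also \cite[II.8.22]{Jantzen}. We need no further information on the $b_w$ or on $p_0$.

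Finally, we use standard facts on harmonic functions, all found in \cite{ABR}: the maximum principle, the solution of the Dirichlet problem for a ball, and its expansion in spherical harmonics. Recall also that for a finite reflection group, the product of the linear forms defining the reflecting hyperplanes is harmonic. Indeed, its Laplacian is antisymmetric, hence divisible by the product, and has smaller degree.

\section{Lower bounds for degrees}\label{section:degrees}

We prove two lower bounds for $\dim L(\lambda)$. The first comes from counting weights. The use of Premet's theorem for this purpose is taken from \cite{GLT}, and we combine it with an elementary sumset inequality. For two summands, the inequality follows from a theorem of Ruzsa \cite{Ruzsa}, and the general case is probably known.

\begin{lemma}\label{lemma:sumset}
Let $S_1,\dots,S_t$ be finite subsets of an $r$-dimensional real vector space, each of which spans the space affinely. Then
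\[
|S_1+\dots+S_t|\ge\binom{t+r}{r}.
\]
\end{lemma}

\begin{proof}
We use induction on $t+r$, the cases $t=0$ and $r=0$ being trivial. Put $S=S_1+\dots+S_{t-1}$, choose distinct $a,b\in S_t$, and let $\pi$ be the projection along $b-a$. Consider a line parallel to $b-a$ which meets $S+S_t$, and suppose it contains $k$ points of $S+a$. Then it contains at least $k+1$ points of $S+S_t$. This is clear for $k=0$, and for $k>0$ we obtain a new point by adding $b-a$ to the last of the $k$ points. Summing over the lines and applying induction gives
\[
|S+S_t|\ge|S|+|\pi(S_1)+\dots+\pi(S_t)|\ge\binom{t-1+r}{r}+\binom{t+r-1}{r-1}=\binom{t+r}{r}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lemma:binomial}
Let $p$ be as in Theorem~\ref{thm:premet}. If $\lambda=\sum a_i\omega_i$ is restricted and $t=\sum a_i$, then $\dim L(\lambda)\ge\binom{t+r}{r}$.
\end{lemma}

\begin{proof}
Let $S$ be the sum of $t$ orbits $W\omega_i$, with the $i$th orbit taken $a_i$ times. The set $S$ is $W$-invariant, and all its elements $\mu$ satisfy $\mu\le\lambda$. By Theorem~\ref{thm:premet}, they are weights of $L(\lambda)$. Each orbit spans $E$ affinely, because $W$ acts irreducibly and non-trivially. Now apply Lemma~\ref{lemma:sumset}.
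\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Suppose first that Lemma~\ref{lemma:binomial} applies. Let $t$ be the largest value of $\sum a_i$ among the restricted $\lambda$ with $\dim L(\lambda)\le n$. There are exactly $\binom{t+r}{r}$ dominant weights with $\sum a_i\le t$, so
\[
R_n(\Phi,p)\le\binom{t+r}{r}\le n.
\]

The case $p=2$ is part of \cite[Theorem~1.1]{GLT}. This leaves $G_2$ with $p=3$, where there are nine restricted weights, so we may assume $n\le8$. The $W$-orbit of a non-zero weight has length $6$ or $12$, and it has length $12$ if $a_1a_2\ne0$. Hence $R_n=1$ for $n\le5$, and $R_n\le5$ for $6\le n\le8$.
\end{proof}

The second bound takes weight multiplicities into account. For an alcove $\alc\subset\Pi$, with $b_w$ as in Theorem~\ref{thm:translation}, define
\[
f_\alc(z)=\sum_w b_w\,D(wz).
\]
As $D$ is homogeneous of degree $N$, for $p\ge p_0$ we have
\begin{equation}\label{eq:dimpoly}
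\dim L(x-\rho)=p^Nf_\alc(x/p)\qquad\text{for all }x\in X\cap p\widehat\alc.
\end{equation}
These dimension polynomials are classical. The fact that they are harmonic and positive has been used for a different purpose by Anno, Bezrukavnikov and Mirkovi\'c \cite{ABM}.

\begin{lemma}\label{lemma:poly}
The polynomial $f_\alc$ is harmonic, non-constant, and non-negative on $\overline\alc$. If $\alc\ne\alc_0$, its order of vanishing at any point of $X\cap\overline\alc$ is less than $N$.
\end{lemma}

\begin{proof}
The polynomial $D$ is harmonic and $W_a$ consists of isometries, so $f_\alc$ is harmonic. The points $x/p$ with $p\ge p_0$ and $x\in X\cap p\alc$ are dense in $\overline\alc$, so $f_\alc\ge0$ on $\overline\alc$ by \eqref{eq:dimpoly}.

Call a face of $\alc$ of codimension one \emph{lower} if its inward normal points along a positive root, and \emph{upper} otherwise. Both kinds occur, since a positive combination of the inward normals of a simplex is zero. The relative interior of an upper face lies in $\widehat\alc$, and that of a lower face is disjoint from $\widehat\alc$. Every hyperplane $\pair{x}{\alpha}=mp$ meets $X$ in a translate of the lattice $X\cap\alpha^\perp$. So for large $p$, the relative interior of each face contains points of $X/p$. By Theorem~\ref{thm:translation}(a), $f_\alc$ takes a positive value on each upper face and has a zero on each lower face. In particular, it is not constant.

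Suppose that $f_\alc$ vanishes to order at least $N$ at $v\in X\cap\overline\alc$. Then $f_\alc(v+z)$ equals its homogeneous part of degree $N$. The part of degree $N$ of each $D(w(v+z))$ is $\pm D(z)$, so $f_\alc(v+z)$ is a multiple of $D(z)$. It follows that $f_\alc$ vanishes identically on the $r$ faces through $v$, and so all these faces are lower. Now $\alc-v$ is an alcove with a vertex at the origin, so it equals $u\alc_0$ for some $u\in W$. The inward normals of the faces through $v$ point along the roots $u\alpha_i$. As these are all positive, we have $u=1$ and $\alc=v+\alc_0$. Since $\alc\subset\Pi$, this forces $v=0$ and $\alc=\alc_0$.
\end{proof}

The next lemma is a form of the boundary Harnack principle, which in our situation can be proved by reflection. For $v\in E$, let $\Phi_v^+$ be the set of positive roots $\alpha$ with $\pair{v}{\alpha}\in\Z$, and put
\[
N_v=|\Phi_v^+|,\qquad \Delta_v(z)=\prod_{\alpha\in\Phi_v^+}|\pair{z-v}{\alpha}|.
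\]

\begin{lemma}\label{lemma:harnack}
Let $f$ be a non-zero harmonic polynomial which is non-negative on an alcove $\alc$, and let $v\in\overline\alc$. There is a constant $c>0$, depending on $f$ and $v$, such that
\[
f(z)\ge c\,\Delta_v(z)\qquad\text{for all $z\in\alc$ near $v$}.
\]
If the order of vanishing of $f$ at $v$ is less than $N_v$, the same holds with $c\,\Delta_v(z)/|z-v|$ on the right.
\end{lemma}

\begin{proof}
By the maximum principle, $f>0$ on $\alc$. This settles the case $v\in\alc$, so assume $N_v>0$. Move the origin to $v$. The reflections in the hyperplanes through $v$ generate a finite group $W_v$, and near the origin $\alc$ coincides with an open chamber $\cham$ of $W_v$. Let $\Delta$ be the polynomial that agrees with $\Delta_v$ on $\cham$. It is antisymmetric and harmonic.

We first construct a comparison function. Let $B$ be the unit ball. Choose a continuous function $g\ge0$ on $\partial B$, not identically zero, with support inside $\cham$. Let $u$ be the harmonic function on $B$ with boundary values
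\[
\tilde g=\sum_{w\in W_v}\sgn(w)\,g\circ w.
\]
Then $u$ is antisymmetric, so it vanishes on all the reflecting hyperplanes. As $u$ is real-analytic, we can write $u=\Delta u_1$ with $u_1$ real-analytic near the origin. The homogeneous part of $u$ of degree $N_v$ is $u_1(0)\Delta$, and the orthogonality of spherical harmonics gives
\[
u_1(0)\int_{\partial B}\Delta^2=\int_{\partial B}\tilde g\,\Delta=|W_v|\int_{\partial B}g\,\Delta>0.
\]
So there are $c_1>0$ and $0<\eta<1$ such that $u(z)\ge c_1\Delta(z)$ for all $z\in\cham$ with $|z|\le\eta$.

Now let $\varphi$ be a harmonic polynomial which is non-negative on $\cham\cap B$ and satisfies $\varphi\ge c_2g$ on $\cham\cap\partial B$, where $c_2>0$. Then $\varphi\ge c_2u$ on the whole boundary of $\cham\cap B$, and hence also inside. Therefore
\begin{equation}\label{eq:compare}
\varphi(z)\ge c_1c_2\Delta(z)\qquad\text{for }z\in\cham,\ |z|\le\eta.
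\end{equation}
The first claim follows by taking $\varphi(z)=f(\varepsilon z)$ for one small $\varepsilon>0$.

For the second claim, let $m<N_v$ be the order of $f$ at the origin, and let $P$ be the homogeneous part of $f$ of degree $m$. As $\varepsilon\to0$, the polynomials $\varphi_\varepsilon(z)=\varepsilon^{-m}f(\varepsilon z)$ converge to $P$ uniformly on $\overline B$. So $P$ is harmonic and non-negative on $\cham$, and hence positive on $\cham$. It follows that \eqref{eq:compare} applies to $\varphi_\varepsilon$ for all small $\varepsilon$, with $c_2$ independent of $\varepsilon$. Given $z\in\cham$ near the origin, take $\varepsilon=|z|/\eta\le1$ and evaluate at $z/\varepsilon$. This gives
\[
f(z)\ge c_1c_2\,\varepsilon^{m-N_v}\Delta(z)\ge c_1c_2\eta\,\Delta(z)/|z|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
For $p$ below any given bound, the claims hold once $c$ is small enough. So we may assume that $p$ is large. Put $x=\lambda+\rho$, and let $\alc\subset\Pi$ be the alcove with $x\in p\widehat\alc$. The condition $\pair{x}{\alpha_0}>p$ says that $\alc\ne\alc_0$. There are only finitely many choices for $\alc$, so our constants may depend on it.

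Write $e_\alpha(z)=\dist(\pair{z}{\alpha},\Z)$. Near any $v\in\overline\alc$, we have $\Delta_v(z)\ge\prod_{\alpha>0}e_\alpha(z)$. By Lemmas~\ref{lemma:poly} and~\ref{lemma:harnack} and the compactness of $\overline\alc$, there is $c_1>0$ such that
\begin{equation}\label{eq:first}
f_\alc(z)\ge c_1\prod_{\alpha>0}e_\alpha(z)\qquad\text{for all }z\in\alc.
\end{equation}
Suppose that $\alc\ne\alc_0$. Near a point $v\notin X$, the function $\max_\alpha e_\alpha(z)$ is bounded away from zero. Near a point $v\in X$, it is comparable to $|z-v|$, and since $N_v=N$, the second part of Lemma~\ref{lemma:harnack} applies. So in this case, after decreasing $c_1$,
\begin{equation}\label{eq:second}
f_\alc(z)\ge\frac{c_1}{\max_\alpha e_\alpha(z)}\prod_{\alpha>0}e_\alpha(z)\qquad\text{for all }z\in\alc.
\end{equation}

As $x$ may lie on the boundary of $p\alc$, we move it to a nearby interior point. Fix an open ball in $\alc$, with centre $b$ and radius $\eta$. Fix $K$ so that every open ball of radius $K\eta$ meets $X$. For $p\ge K$, convexity shows that $p\alc$ contains the open ball of radius $K\eta$ around $x+K(b-x/p)$. Hence there is $x'\in X\cap p\alc$ with $|x-x'|=O(1)$.

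Let $\nu$ be as in Theorem~\ref{thm:translation}(b). Then $\dim L(\nu)=O(1)$, and
\[
\Hom_G\bigl(L(x'-\rho),\,L(\lambda)\otimes L(\nu)^*\bigr)\ne0.
\]
Since $L(x'-\rho)$ is irreducible, we conclude that
\[
\dim L(\lambda)\ge\frac{\dim L(x'-\rho)}{\dim L(\nu)}\ge c_2\,p^Nf_\alc(x'/p)
\]
for some $c_2>0$. Finally, $p\,e_\alpha(x'/p)$ and $y_\alpha(\lambda)$ are positive integers whose difference is $O(1)$, so their ratio is bounded above and below. The two claims now follow from \eqref{eq:first} and \eqref{eq:second} with $z=x'/p$.
\end{proof}

\section{Groups of fixed rank}\label{section:fixed}

We now count the weights for which the bound of Theorem~\ref{thm:degree} is small. The argument adapts the one used for Weyl's formula in \cite[Section~5]{LL}.

\begin{lemma}\label{lemma:count}
Let $\Lambda$ be one of the following sets of weights, equipped with functions $y_\alpha$ for $\alpha>0$:
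\begin{itemize}
\item[(i)] the restricted weights, with $y_\alpha$ as in \eqref{eq:y};
\item[(ii)] all dominant weights, with $y_\alpha(\lambda)=\pair{\lambda+\rho}{\alpha}$.
\end{itemize}
Let $\theta\in\{0,\frac12\}$, and put $P_\theta=(\max_\alpha y_\alpha)^{-\theta}\prod_{\alpha>0}y_\alpha$. For every $T>0$, the number of $\lambda\in\Lambda$ with $P_\theta(\lambda)\le T$ is $O(T^{r/(N-\theta)})$.
\end{lemma}

\begin{proof}
Given $\lambda$, choose positive roots $\beta_1,\dots,\beta_r$ in turn, so that $y_{\beta_j}(\lambda)$ is minimal among the positive roots outside the span of $\beta_1,\dots,\beta_{j-1}$. The number of possible sequences is bounded, so we may fix one.

Let $N_j$ be the number of positive roots in the span of $\beta_1,\dots,\beta_j$, with $N_0=0$. For $j<r$, the roots in this span form a proper parabolic subsystem. Each of its components has Coxeter number at most $h-1$, so
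\begin{equation}\label{eq:Nj}
N_j\le j(h-1)/2\qquad\text{for }j<r.
\end{equation}

Define integers $0=k_0\le k_1\le\dots\le k_r$ by $2^{k_j}\le y_{\beta_j}(\lambda)<2^{k_j+1}$ for $j\ge1$, and put $u_j=k_j-k_{j-1}$. The $N_j-N_{j-1}$ positive roots which enter the span at step $j$ all have $y_\alpha(\lambda)\ge2^{k_j}$. As $P_\theta$ is non-decreasing in each $y_\alpha$, the condition $P_\theta(\lambda)\le T$ implies
\begin{equation}\label{eq:constraint}
\log_2T\ge\sum_{j=1}^r(N_j-N_{j-1})k_j-\theta k_r=\sum_{j=1}^ru_j(N-\theta-N_{j-1}).
\end{equation}

The weight $\lambda$ is determined by the $r$ integers $\pair{\lambda+\rho}{\beta_j}$. Once $k_j$ is given, the $j$th of these has $O(2^{k_j})$ possible values. This is clear in case (ii), and in case (i) it holds because the integer lies between $1$ and $(h-1)p$. So the number of $\lambda$ with given $u_1,\dots,u_r$ is
\[
O\bigl(2^{k_1+\dots+k_r}\bigr)=O\Bigl(\prod_{j=1}^r2^{u_j(r-j+1)}\Bigr).
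\]

Put $\sigma=r/(N-\theta)$. Summing the geometric series in $u_1$ subject to \eqref{eq:constraint}, we bound the required number by a constant times
\[
T^\sigma\prod_{j=2}^r\ \sum_{u\ge0}2^{-u(j-1-\sigma N_{j-1})}.
\]
For $r=1$ the product is empty. For $r\ge2$ we have $r(h-1)/2=N-r/2<N-\theta$, so \eqref{eq:Nj} gives $\sigma N_{j-1}<j-1$. Thus all the remaining series converge.
\end{proof}

\begin{cor}\label{cor:fixed}
We have $R_n(\Phi,0)=O(n^{2/h})$, and $R_n(\Phi,p)=O(n^{2/h})$ uniformly in $p$. In particular, for each $s>2/h$, the sum $\zeta_{\Phi,p}(s)$ is bounded independently of $p$.
\end{cor}

\begin{proof}
Apply Lemma~\ref{lemma:count} with $\theta=0$, using Weyl's formula in case (ii) and Theorem~\ref{thm:degree} in case (i), and recall that $r/N=2/h$. The last claim follows by partial summation.
\end{proof}

\section{Classical groups}\label{section:classical}

In this section, $\Phi$ is of classical type with $r\ge4$, and no constant depends on $\Phi$ or $p$. We divide the degrees into three ranges, separated by $\binom r2$ and by $2^{Kr}$ for a large constant $K$.

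As in \cite{GLT}, we use the lengths of Weyl group orbits. The nodes $1,\dots,r-1$ form a diagram of type $A_{r-1}$, whose Weyl group is the symmetric group of degree $r$. Let $\lambda=\sum a_i\omega_i$ be dominant, and suppose that exactly $k$ of $a_1,\dots,a_{r-1}$ are non-zero. The length of the orbit of $\lambda$ under the symmetric group is then a multinomial coefficient with $k+1$ positive parts. Hence
\begin{equation}\label{eq:support}
\dim L(\lambda)\ge\frac{r!}{(r-k)!}\ge(r/e)^k.
\end{equation}
For the same reason,
\begin{equation}\label{eq:position}
\dim L(\lambda)\ge\binom ri\ge2^{\min(i,r-i)}\qquad\text{if $i<r$ and $a_i\ne0$}.
\end{equation}

The first gap is well known (see \cite{Luebeck} for much more), but it is quickly obtained from the above.

\begin{lemma}\label{lemma:gap}
If $\lambda\ne0$ is restricted and $\dim L(\lambda)<\binom r2$, then $\lambda=\omega_1$, or $\Phi=A_r$ and $\lambda=\omega_r$.
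\end{lemma}

\begin{proof}
By \eqref{eq:position}, only $a_1$, $a_{r-1}$ and $a_r$ can be non-zero. In types $B$, $C$ and $D$, a non-zero $a_{r-1}$ or $a_r$ gives $|W\lambda|\ge2^{r-1}\ge\binom r2$. In type $A$, we have $|W\lambda|\ge\binom{r+1}2$ if $a_{r-1}\ne0$ or $a_1a_r\ne0$. So $\lambda$ is $a$ times one of the stated weights. If $a\ge2$, then $p$ is odd, and Lemma~\ref{lemma:binomial} gives $\dim L(\lambda)\ge\binom{r+2}2$.
\end{proof}

\begin{lemma}\label{lemma:middle}
Fix an integer $K\ge1$ and a number $\eta>0$. If $r$ is large enough, then $R_n(\Phi,p)\le n^\eta$ for all $p$ and all $n\le2^{Kr}$.
\end{lemma}

\begin{proof}
The orbit of a non-zero weight spans $E$ affinely, so $R_n(\Phi,p)=1$ for $n\le r$. Assume $n>r$, and put $M=\log_2n$ and $\varepsilon=2/\log_2(r/e)$. We may assume $\varepsilon\le1$.

Let $\lambda$ be restricted, with $\dim L(\lambda)\le n$. By \eqref{eq:position}, the support $\{i:a_i\ne0\}$ lies in a fixed set of at most $2M+1\le3M$ nodes. By \eqref{eq:support}, its size is at most $1+M/\log_2(r/e)\le\varepsilon M$.

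We claim that $t=\sum a_i$ is at most $2^KM$. For $p=2$ this is clear, as $t$ is the size of the support. For odd $p$, Lemma~\ref{lemma:binomial} gives $\binom{t+r}r\le n$. If $t\le r$, then $2^t\le n$, so $t\le M$. If $t>r$, then $2^r\le n$ and $(t/r)^r\le n\le2^{Kr}$, so $t\le2^Kr\le2^KM$.

The weight $\lambda$ is determined by its support and by the set of partial sums of its non-zero coefficients. Each of these is a subset of size at most $\varepsilon M$ of a fixed set of size at most $2^{K+1}M$. Such a set has at most $(2^{K+1}e/\varepsilon)^{\varepsilon M}$ subsets of this kind. Therefore
\[
R_n(\Phi,p)\le n^{2\varepsilon\log_2(2^{K+1}e/\varepsilon)},
\]
and the exponent tends to zero as $r\to\infty$.
\end{proof}

The last lemma plays the role of a class number bound.

\begin{lemma}\label{lemma:crude}
For every $s>0$ there is a constant $B_s$ such that $\zeta_{\Phi,p}(s)\le B_s^{\,r}$ for all $p$ and all sufficiently large $r$.
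\end{lemma}

\begin{proof}
Fix $m\ge4$ with $2/(m+1)<s/2$, and assume $r\ge m$. Divide the nodes $1,\dots,r$ into consecutive intervals of lengths between $m$ and $2m$. The $j$th interval is the diagram of an irreducible root system $\Phi_j$ with Coxeter number at least $m+1$. Restricted weights $\lambda$ for $\Phi$ correspond bijectively to sequences $(\lambda_j)$ of restricted weights for the $\Phi_j$.

No two intervals with odd $j$ are joined in the diagram, so their union defines a Levi subgroup whose simple factors have the root systems $\Phi_j$. Under this subgroup, a highest weight vector of $L(\lambda)$ generates a module which has the tensor product of the $L(\lambda_j)$, with $j$ odd, as a quotient. The same holds for even $j$. Hence
\[
(\dim L(\lambda))^2\ge\prod_j\dim L(\lambda_j),\qquad\text{and so}\qquad
\zeta_{\Phi,p}(s)\le\prod_j\zeta_{\Phi_j,p}(s/2).
\]
There are at most $r$ factors, and finitely many possibilities for the $\Phi_j$. By Corollary~\ref{cor:fixed}, each factor is bounded in terms of $s$.
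\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classical}]
Choose an integer $K\ge1$ with $2^{-Ks/2}B_{s/2}\le\frac12$, and let $r$ be large. We estimate the contribution of each range of degrees to $\zeta_{\Phi,p}(s)$.

\textbf{Degrees below $\binom r2$.} Since $d\le2r+1$, Lemma~\ref{lemma:gap} shows that these contribute exactly $1+\kappa d^{-s}$.

\textbf{Degrees from $\binom r2$ to $2^{Kr}$.} Apply Lemma~\ref{lemma:middle} with $\eta=s/4$. The degrees in this range that lie in $[2^j,2^{j+1})$ contribute $O(2^{-3js/4})$. Summing over the $j$ with $2^{j+1}>\binom r2$ gives $O(r^{-3s/2})$.

\textbf{Degrees above $2^{Kr}$.} By Lemma~\ref{lemma:crude}, these contribute at most
\[
2^{-Krs/2}\,\zeta_{\Phi,p}(s/2)\le2^{-r}.
\]
Adding the three contributions gives the result.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:total}]
(a) We have $R_n(\Phi,p)\le n^\varepsilon\zeta_{\Phi,p}(\varepsilon)$. By Theorem~\ref{thm:classical}, the last factor is at most $2$ once the rank is large enough in terms of $\varepsilon$. The finitely many other root systems are covered by Corollary~\ref{cor:fixed}.

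(b) Type $A_1$ contributes $\min(n,p)-1$. The weights named in Lemma~\ref{lemma:gap} contribute $2n+O(1)$ in type $A$, and $n/2+O(1)$ in each of the types $B$, $C$ and $D$. By that lemma, all other contributions come from $O(n^{1/2})$ root systems. We apply (a) with $\varepsilon=1/6$. Each root system with $h\ge12$ contributes $O(n^{1/6})$, and each of the finitely many with $3\le h<12$ contributes $O(n^{2/3})$.
\end{proof}

\section{Main result}\label{section:main}

We return to a fixed root system $\Phi$. Let $f$ be the function on $\Pi$ that agrees with $f_\alc$ on $\widehat\alc$ for each alcove $\alc\subset\Pi$, and define
\begin{equation}\label{eq:V}
V(\tau)=\vol\{z\in\Pi:f(z)\le\tau\}.
\end{equation}
This function is continuous, because the $f_\alc$ are non-constant polynomials. We also need the constant
\[
\gamma=\vol\{z\in E:z\text{ is dominant and }D(z)\le1\},
\]
which governs the growth in characteristic zero. The following lemma is standard.

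\begin{lemma}\label{lemma:zero}
We have $0<\gamma<\infty$, and $R_n(\Phi,0)=(\gamma+o(1))\,n^{2/h}$ as $n\to\infty$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the region defining $\gamma$. It has non-empty interior, and $R_n(\Phi,0)$ is the number of strictly dominant points of $X$ in $n^{1/N}\Omega$. Counting lattice points in bounded parts of $\Omega$ shows that $\liminf R_n(\Phi,0)/n^{r/N}\ge\gamma$. In particular, $\gamma$ is finite by Corollary~\ref{cor:fixed}. On the dominant cone, $D$ is non-decreasing in each coordinate with respect to the $\omega_i$. So the disjoint unit cubes $x-\sum_i[0,1)\,\omega_i$ attached to the counted points $x$ lie in $n^{1/N}\Omega$. Hence $R_n(\Phi,0)\le\gamma n^{r/N}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{Order of magnitude.} The upper bound in (a) follows from Corollary~\ref{cor:fixed} and the trivial bound $R_n(\Phi,p)\le p^r$. For the lower bound, put $m=\min(\lfloor n^{1/N}\rfloor,p)$. By \eqref{eq:upper}, the $m^r$ dominant weights with all $a_i<m$ give restricted modules of dimension at most $n$. Since $m\ge\frac12\min(n^{1/N},p)$, this proves (a).

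\textbf{Comparison with characteristic zero.} A dominant weight $\lambda$ with $\pair{\lambda+\rho}{\alpha_0}\le p$ is restricted, and it gives the same degree in characteristics $p$ and $0$. So it suffices to bound the number of weights with $\pair{\lambda+\rho}{\alpha_0}>p$ that are counted by $R_n(\Phi,p)$ or by $R_n(\Phi,0)$.

In characteristic $p$, use the functions $y_\alpha$ of Lemma~\ref{lemma:count}(i), and write $Y=\max_\alpha y_\alpha(\lambda)$. Then $Y\le p$, and the second part of Theorem~\ref{thm:degree} gives
\[
n\ge c\,\frac pY\prod_{\alpha>0}y_\alpha(\lambda)\ge c\,p^{1/2}P_{1/2}(\lambda).
\]
In characteristic zero, use the functions of Lemma~\ref{lemma:count}(ii). Now $\max_\alpha y_\alpha(\lambda)>p$, and the product of the $y_\alpha(\lambda)$ is $O(n)$ by Weyl's formula. In both cases we find that $P_{1/2}(\lambda)=O(n/p^{1/2})$. By Lemma~\ref{lemma:count}, the number of such weights is at most a constant times
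\[
\bigl(n/p^{1/2}\bigr)^{r/(N-1/2)}=n^{2/h}\,(n/p^N)^{\delta}.
\]
This proves (b).

\textbf{Asymptotic formula.} Let $F_p(\tau)$ be the proportion of restricted weights $\lambda$ with $\dim L(\lambda)\le\tau p^N$. By \eqref{eq:dimpoly}, for $p\ge p_0$ this is the proportion of points $z\in\Pi\cap X/p$ with $f(z)\le\tau$. The set in \eqref{eq:V} is bounded and its boundary has measure zero, so $F_p(\tau)\to V(\tau)$ as $p\to\infty$. The functions $F_p$ are monotone, and they equal $1$ for $\tau\ge1$ by \eqref{eq:upper}. As $V$ is continuous, the convergence is uniform on $[0,\infty)$. By (a), we have $V(\tau)>0$ for $\tau>0$. Since $R_n(\Phi,p)=p^rF_p(n/p^N)$, the formula in (c) holds uniformly in the range $n/p^N\ge\tau_0$, for every fixed $\tau_0>0$.

Next, take $n=\lfloor\tau p^N\rfloor$ in (b), with $0<\tau\le1$, and let $p\to\infty$. With Lemma~\ref{lemma:zero}, this gives
\[
V(\tau)=\gamma\,\tau^{2/h}\bigl(1+O(\tau^\delta)\bigr).
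\]
So in the range $n/p^N\le\tau_0\le1$, both $R_n(\Phi,p)$ and $p^rV(n/p^N)$ have the form
\[
\gamma\,n^{2/h}\bigl(1+O(\tau_0^\delta)+o(1)\bigr)\qquad\text{as }n\to\infty.
\]
Since $\tau_0$ can be taken arbitrarily small, (c) follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AJS}
H.~H. Andersen, J.~C. Jantzen, and W.~Soergel.
\newblock Representations of quantum groups at a $p$th root of unity and of semisimple groups in characteristic $p$: independence of $p$.
\newblock {\em Ast\'erisque}, 220, 1994.

\bibitem{ABM}
R.~Anno, R.~Bezrukavnikov, and I.~Mirkovi\'c.
\newblock Stability conditions for Slodowy slices and real variations of stability.
\newblock {\em Mosc. Math. J.}, 15:187--203, 2015.

\bibitem{ABR}
S.~Axler, P.~Bourdon, and W.~Ramey.
\newblock {\em Harmonic function theory}.
\newblock Springer, New York, second edition, 2001.

\bibitem{GLM}
R.~Guralnick, M.~Larsen, and C.~Manack.
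\newblock Low degree representations of simple Lie groups.
\newblock {\em Proc. Amer. Math. Soc.}, 140:1823--1834, 2012.

\bibitem{GLT}
R.~M. Guralnick, M.~Larsen, and P.~H. Tiep.
\newblock Representation growth in positive characteristic and conjugacy classes of maximal subgroups.
\newblock {\em Duke Math. J.}, 161:107--137, 2012.

\bibitem{Hasa}
J.~H\"as\"a.
\newblock Growth of cross-characteristic representations of finite quasisimple groups of Lie type.
\newblock {\em J. Algebra}, 407:275--306, 2014.

\bibitem{Jantzen}
J.~C. Jantzen.
\newblock {\em Representations of algebraic groups}.
\newblock American Mathematical Society, Providence, RI, second edition, 2003.

\bibitem{LL}
M.~Larsen and A.~Lubotzky.
\newblock Representation growth of linear groups.
\newblock {\em J. Eur. Math. Soc.}, 10:351--390, 2008.

\bibitem{LS}
M.~W. Liebeck and A.~Shalev.
\newblock Character degrees and random walks in finite groups of Lie type.
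\newblock {\em Proc. London Math. Soc. (3)}, 90:61--86, 2005.

\bibitem{Luebeck}
F.~L\"ubeck.
\newblock Small degree representations of finite Chevalley groups in defining characteristic.
\newblock {\em LMS J. Comput. Math.}, 4:135--169, 2001.

\bibitem{Premet}
A.~A. Premet.
\newblock Weights of infinitesimally irreducible representations of Chevalley groups over a field of prime characteristic.
\newblock {\em Math. USSR-Sb.}, 61:167--183, 1988.

\bibitem{Ruzsa}
I.~Z. Ruzsa.
\newblock Sum of sets in several dimensions.
\newblock {\em Combinatorica}, 14:485--490, 1994.

\end{thebibliography}

\end{document}
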